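\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}

\title{\bf Product formulas for lozenge tilings of polygons are decidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the number of lozenge tilings of a tileable lattice polygon satisfies a finite system of rational recurrences in the positions of its sides. The polygon may have dents and holes, and the tilings may be taken in any of the ten symmetry classes. In particular, halved hexagons with boundary defects are included. We obtain an algorithm which, given a family of polygons and a proposed product formula for its tiling numbers, always terminates with a proof or a counterexample. Without symmetry, the same results hold for the $q$-enumeration by volume.
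\end{abstract}

\section{Introduction}

Draw the triangular lattice so that one family of its lines is horizontal. By a \emph{region} we mean a finite set of unit triangles. Two unit triangles with a common side form a \emph{lozenge}, and $M(R)$ is the number of ways to partition the region $R$ into lozenges. If a finite group $\Gamma$ of lattice symmetries preserves $R$, then $M_\Gamma(R)$ is the number of these tilings that are invariant under $\Gamma$.

The model result of the subject is due to MacMahon \cite{macmahon}. With $H(m)=0!\,1!\cdots(m-1)!$, the hexagon with sides $a,b,c,a,b,c$ has
\[
\frac{H(a)H(b)H(c)H(a+b+c)}{H(a+b)H(a+c)H(b+c)}
\]
tilings. Formulas of this kind hold for all ten symmetry classes of the hexagon (see \cite{andrews94,stembridge95} and the survey \cite{kratt}). They also hold for hexagons with a triangle or a shamrock removed \cite{cekz,ck,rosengren}, for Proctor's hexagons with a staircase removed \cite{proctor}, for Rohatgi's halved hexagons with a boundary defect \cite{rohatgi}, and for many other regions.

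Such formulas are usually guessed from data long before they are proved, and the available methods of proof are not guaranteed to succeed. Kuo's condensation \cite{kuo}, the method of \cite{rohatgi}, needs a family of regions that is closed under the recurrence, together with a correct guess for every member. Zeilberger's holonomic ansatz \cite{zeilberger,kkz} needs an auxiliary function to be holonomic. For proper hypergeometric sums, on the other hand, Wilf and Zeilberger \cite{wz} gave a method that always works. In the next section we state a counterpart for tilings.

\section{Statement of Main Results}

We give the lattice vertex $x(1,0)+y(-\frac12,\frac{\sqrt3}2)$ the coordinates $(x,y)$. On each lattice line, one of $x$, $y$, $x-y$ is then a constant integer. A set $P\subseteq\Z^k$ is \emph{semilinear} if it is defined by a Boolean combination of linear inequalities and congruences. A \emph{polygonal family} is a family of regions $R(n)$, indexed by a semilinear set $P$, that is cut out by one fixed Boolean combination of conditions
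\[
x>\ell(n),\qquad y>\ell(n),\qquad x-y>\ell(n),
\]
where the various $\ell$ are affine functions with integer coefficients. So the number of sides is bounded, but the regions need not be convex, and they may have holes of any size and parity. Throughout, $\Gamma$ is a fixed finite group of lattice symmetries, possibly trivial, that preserves every $R(n)$.

Halved regions fit into this setting. Reflect a halved hexagon in its zigzag side, and fill the gaps between the two copies with lozenges. The result is a polygon whose symmetric tilings are the tilings of the halved hexagon.

An \emph{orthant} is a set $n_0+\N v_1+\dots+\N v_l\subseteq\Z^k$ with linearly independent $v_i$; we allow $l=0$. A function on an orthant is \emph{recursive} if it is a coordinate of a vector-valued function $X$, with finitely many coordinates, such that
\[
X(n+v_i)=\Phi_i(X(n))\qquad(1\le i\le l).
\]
Here the $\Phi_i$ are rational maps whose denominators vanish at no point $X(n)$. A function on $P$ is recursive if $P$ is a finite union of orthants on each of which it is recursive.

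\begin{theorem}\label{main1}
Let $R(n)$ be a polygonal family with $M_\Gamma(R(n))>0$ for all $n\in P$. Then $M_\Gamma(R(n))$ is recursive. The orthants, the recurrences and their initial values can be computed from the definition of the family and from $\Gamma$.
\end{theorem}

Start with a rational function that has no zero or pole at a positive integer, and apply the operation $h(m)\mapsto\prod_{i=1}^m h(i)$ one or more times. We call the result an \emph{iterated product}. Examples are $m!$, $H(m+1)$, $\prod_{i=1}^m(2i-1)!!$ and $\prod_{i=1}^m(3i+1)!$. A \emph{product formula} on $P$ is a product of integer powers of factors of the following three kinds, all defined over $\Q$:
\begin{itemize}
\item $h(\ell(n))$, where $h$ is an iterated product and $\ell:P\to\N$ is affine;
\item $c^{Q(n)}$, where $c\ne0$ and $Q$ is an integer-valued polynomial;
\item a polynomial in $n$ without zeros on $P$.
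\end{itemize}
Different expressions may be used on finitely many semilinear parts of $P$, for instance on parity classes.

\begin{theorem}\label{main2}
There is an algorithm which, given a polygonal family, a group $\Gamma$ and a product formula $F$, computes a number $B$ with the following property. If
\[
M_\Gamma(R(n))=F(n)
\]
holds for all $n\in P$ with $|n|\le B$, then it holds for all $n\in P$. In particular, the validity of the formula is decidable.
\end{theorem}

No tileability hypothesis is needed in Theorem~\ref{main2}. It applies to the unweighted tiling numbers of all the families named in the Introduction.

There is also a weighted version. Give weight $q^y$ to the lozenge with vertices $(x,y)$, $(x+1,y)$, $(x+2,y+1)$, $(x+1,y+1)$, and weight $1$ to lozenges of the other two orientations. Let $M_q(R)$ be the sum, over all tilings, of the product of the weights. For simply connected $R$ this is the volume generating function, up to a power of $q$.

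\begin{theorem}\label{main3}
Theorems~\ref{main1} and~\ref{main2} hold for $M_q(R(n))$ over the field $\Q(q)$, with positivity read as nonvanishing. Iterated products may now start from rational functions of $q^m$.
\end{theorem}

The following corollary covers, for example, factorization identities between symmetry classes, where the individual counts need not have product formulas.

\begin{cor}\label{cor}
Consider families that satisfy the hypothesis of Theorem~\ref{main1}.
\begin{enumerate}
\item[(a)] It is decidable whether a given polynomial identity among their tiling numbers and product formulas holds for all $n\in P$.
\item[(b)] For a fixed family, $M_\Gamma(R(n))$ can be found with $O(1+|n|)$ arithmetic operations.
\item[(c)] If $P=\N$ and $m_n=M_\Gamma(R(n))$, then there is a nonzero polynomial $E$ over $\Z$ with $E(m_n,m_{n+1},\dots,m_{n+j})=0$ for all $n$. This applies to the dilates of any tileable polygon.
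\end{enumerate}
\end{cor}

The closest earlier work concerns discrete Painlev\'e equations. Okounkov \cite{okounkov} and Okounkov and Rains \cite{or} related the motion of the sides of a polygon to birational maps of Painlev\'e type. Arinkin and Borodin \cite{ab} obtained such recurrences for gap probabilities, and Bertola \cite{bertola} identified moment determinants with the tau functions of Jimbo and Miwa \cite{jm}. Lemma~\ref{close} below is an elementary version of the same mechanism. What we add is the treatment of all polygons and all symmetry classes, with control of every denominator. That control lets us apply the known zero test by ascending chains of ideals \cite{ny,kauers,bdsw}.

We do not estimate $B$, and we do not claim that the algorithm is practical. It decides a given formula; it does not decide whether some product formula exists. Families with an unbounded number of sides are not covered, except for zigzag sides along the mirrors of $\Gamma$.

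\section{Preliminaries}

We work over a field $K$ that is either $\Q$ or the field of rational functions in one variable over $\Q$.

Semilinear sets are closed under Boolean operations and projections, and each of them is a finite union of orthants. All of this is effective \cite{gs}. If one orthant lies inside another, its generators are nonnegative integer combinations of the generators of the larger one. Hence recursive functions restrict to smaller orthants, and sums and products of recursive functions are recursive.

Product formulas are recursive and nowhere zero. Indeed, on an orthant $\ell(n+v_i)-\ell(n)$ is a nonnegative constant. As coordinates of $X$ we take $F$, $n$, all intermediate iterated products evaluated at $\ell(n)$, and $c^{Q'(n)}$ for $Q'=Q$ and for its iterated differences.

To allow for zeros, call a function $f$ on an orthant \emph{weakly recursive} if the following holds. There are rational functions $\varphi_i$, rational maps $\Phi_i$, and vectors $X(n)$, defined when $f(n)\neq0$ and having $f(n)$ as a coordinate, such that
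\begin{align*}
f(n+v_i)&=\varphi_i(X(n))&&\text{if }f(n)\ne0,\\
X(n+v_i)&=\Phi_i(X(n))&&\text{if }f(n)\ne0\text{ and }f(n+v_i)\ne0,
\end{align*}
with nonzero denominators in both cases. Recursive functions are weakly recursive, and the converse holds for functions without zeros. The next lemma is the zero test of \cite{ny,kauers,bdsw}, adapted to this notion.

\begin{lemma}\label{chain}
On an orthant, let $f$ be weakly recursive, and let $F$ be recursive and nowhere zero. From their recurrences one can compute $L$ such that $f=F$ everywhere, provided that $f=F$ at the points reached from $n_0$ in at most $L+1$ steps.
\end{lemma}

\begin{proof}
Join the vectors of $f$ and $F$ into one vector $Z(n)$. Clear denominators and homogenize. This gives homogeneous polynomial maps $\Psi_i$ that send $(1,Z(n))$ to a nonzero multiple of $(1,Z(n+v_i))$ whenever $f(n)f(n+v_i)\ne0$. It also gives homogeneous polynomials $E_i$ such that, for $f(n)\ne0$,
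\[
E_i(1,Z(n))=0\iff f(n+v_i)=F(n+v_i).
\]
Let $\mathfrak a_L$ be the ideal generated by all $E_i\circ\Psi_{i_1}\circ\dots\circ\Psi_{i_j}$ with $j\le L$. By Hilbert's basis theorem, $\mathfrak a_{L+1}=\mathfrak a_L$ for some $L$, which can be found with Gr\"obner bases. This ideal is stable under composition with each $\Psi_i$, so it contains all the composites.

Suppose that $f=F$ within $L+1$ steps of $n_0$. Then the generators of $\mathfrak a_L$ vanish at $(1,Z(n_0))$, and hence so do all the composites. If $f=F$ along a path from $n_0$ to $n$, then $f$ has no zero on this path, so $E_i(1,Z(n))=0$. Thus $f=F$ at $n+v_i$, and the lemma follows by induction.
\end{proof}

For a skew-symmetric matrix $S$, write $S[Y]$ for the principal submatrix on the index set $Y$. Pfaffians of odd order are $0$, and the empty Pfaffian is $1$. We use two facts that can be found in \cite{stembridge90}. First, if $\tilde A_{ij}=(-1)^{i+j-1}A_{ij}$, then
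\begin{equation}\label{sum}
\Pf(S+\tilde A)=\sum_Y\Pf A[Y]\,\Pf S[Y^c].
\end{equation}
The second is the Lindstr\"om--Gessel--Viennot lemma, in the following form. Take an acyclic network drawn in a disc, with entries followed by exits in counterclockwise order on the boundary. Let $S$ be skew-symmetric, with $S_{uv}$ the number of paths from the entry $u$ to the exit $v$, and with zeros between two entries or two exits. Then $\Pf S[Z]$ counts the families of disjoint paths whose set of endpoints is $Z$.

We finish by defining the Pfaffians to which all our counts will be reduced. Put
\[
\cO=K[s,s^{-1},(1-s)^{-1}],\qquad\rho=s(1-s).
\]
There are six M\"obius maps that permute $0,1,\infty$. Write each as $\gamma(s)=(as+b)/(cs+d)$, with integer coefficients and $ad-bc=\pm1$, and set
\[
(g|\gamma)(s)=\frac{g(\gamma(s))}{cs+d},\qquad \chi^\gamma(s)=\chi(\gamma(s))\,\gamma'(s).
\]
Fix functions $\chi_1,\dots,\chi_p$, each a linear combination of fractions $1/(s-s_0)$ with $s_0\in K$. On $V=\cO^p$, a \emph{residue pairing} is a bilinear form
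\begin{equation}\label{pairing}
(f,g)\longmapsto\Res_{s=s_0}f_i\,(g_j|\gamma)\,w\,ds,\qquad\text{where } w'=(\chi_i+\chi_j^\gamma)\,w.
\end{equation}
Here $w$ is a Laurent series at $s_0\in K$; it is determined by its leading term. A \emph{residue form} is $\omega(f,g)=\omega_0(f,g)-\omega_0(g,f)$, where $\omega_0$ is a finite sum of residue pairings.

An \emph{end} is a pair $e=(i,c)$ with $1\le i\le p$ and $c\in\{0,1,\infty\}$. Its local parameter $\zeta_e$ is $s$, $1-s$ or $1/s$, respectively. Let $\lambda_{e,j}(f)$ be the coefficient of $\zeta_e^{-j}$ in the expansion of $f_i$ at $c$. An integer vector $d=(d_e)$ is \emph{admissible} if $d_{i,0}+d_{i,1}+d_{i,\infty}\ge-1$ for all $i$. For such $d$ let
\[
L(d)=\{f\in V:\lambda_{e,j}(f)=0\text{ whenever }j>d_e\}.
\]
The standard basis of $L(d)$ lists, for one component after another, the functions
\begin{equation}\label{basis}
s^{m-d_{i,0}}(1-s)^{-d_{i,1}},\qquad 0\le m\le d_{i,0}+d_{i,1}+d_{i,\infty}.
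\end{equation}
We define $\tau(d)$ to be the Pfaffian of $\omega$ in this basis.

For example, pair $s^{-j-1}$ with $s^i$ at $s_0=0$, once with $\gamma(s)=s$ and $w=1$, and once with $\gamma(s)=1/(1-s)$ and $w=(1-s)^{-\mu}$. Both pairings satisfy \eqref{pairing} if $\chi_2=-\chi_1=\mu\rho'/(3\rho)$. So Andrews' determinant $\det_{0\le i,j<n}\bigl(\delta_{ij}+\binom{\mu+i+j}{j}\bigr)$ from \cite{andrews79} is of the form $\pm\tau(d)$ over $\Q(\mu)$.

\section{Proofs of Theorems \ref{main1}, \ref{main2} and \ref{main3}}

We split Theorems~\ref{main1} and~\ref{main2} into an algebraic and a combinatorial statement. In both, all the data are computable.

\begin{theorem}\label{alg}
Let $\omega$ be a residue form, and let $d(n)$ be affine and admissible on a semilinear set $P$. Then $P$ is a finite union of orthants on each of which $\tau(d(n))$ is weakly recursive.
\end{theorem}

\begin{theorem}\label{comb}
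For a polygonal family, $P$ is a finite union of orthants on each of which $M_\Gamma(R(n))$ is either identically zero or equal to $\pm\tau(d(n))$, for a fixed sign, a fixed residue form and an affine admissible $d(n)$.
\end{theorem}

We begin with Theorem~\ref{alg}. Extend $\omega$ to $V\oplus V^*$ by
\[
\Omega(f+\lambda,g+\mu)=\omega(f,g)+\lambda(g)-\mu(f).
\]
Suppose that $\tau(d)\ne0$. For $\psi\in V\oplus V^*$, let $\hat\psi$ be the unique element of $\psi+L(d)$ that is orthogonal to $L(d)$. Put
\[
\Omega_d(\psi,\psi')=\Omega(\hat\psi,\hat\psi')=\Omega(\hat\psi,\psi')=\Omega(\psi,\hat\psi').
\]
This depends only on the classes of $\psi$ and $\psi'$ modulo $L(d)$. Counting dimensions with \eqref{basis}, we see that $V/L(d)$ has a basis $u_{e,j}$, $j>d_e$, dual to the functionals $\lambda_{e,j}$, $j>d_e$. Define
\[
\psi_{e,j}=\begin{cases}u_{e,j},&j>d_e,\\ \lambda_{e,j},&j\le d_e,\end{cases}
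\qquad G_d\bigl((e,j),(e',j')\bigr)=\Omega_d(\psi_{e,j},\psi_{e',j'}).
\]
If a functional $\lambda$ vanishes on $L(d)$, then $\hat\lambda=\lambda$, and so
\begin{equation}\label{triv}
\Omega_d(\lambda,f)=\lambda(f),\qquad\Omega_d(\lambda,\mu)=0\qquad(f\in V,\ \mu\in V^*).
\end{equation}

The first lemma says how $\tau$ and the infinite matrix $G$ change with $d$. It is a form of Pfaffian condensation; compare \cite{kuo,ciucu}. We write $\triangle$ for symmetric difference.

\begin{lemma}\label{cond}
Let $d,d'$ be admissible with $\tau(d)\ne0$, and let
\[
I=\{(e,j):\min(d_e,d'_e)<j\le\max(d_e,d'_e)\}.
\]
Then $\tau(d')=\pm\tau(d)\Pf G_d[I]$. If this is nonzero, then for distinct indices $\iota,\iota'$,
\[
G_{d'}(\iota,\iota')=\pm\frac{\Pf G_d[I\triangle\{\iota,\iota'\}]}{\Pf G_d[I]}.
\]
The signs depend only on $d$ modulo $2$, on $d'-d$, and on the positions of $\iota,\iota'$ relative to $d$.
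\end{lemma}

\begin{proof}
Let $d^+=d+(c,\dots,c)$, with $c$ so large that $d^+$ exceeds $d'$ and the indices $\iota,\iota'$. Put $Y_d=\{(e,j):d_e<j\le d_e^+\}$. The standard basis of $L(d)$, followed by the $u_{e,j}$ with $(e,j)\in Y_d$, is a basis of $L(d^+)$.

Its determinant relative to the standard basis of $L(d^+)$ is $\pm1$, and depends only on $d$ modulo $2$ and on $d^+-d$. To see this, raise one coordinate at a time in \eqref{basis}. Raising $d_{i,0}$ or $d_{i,\infty}$ adds one function, with leading coefficient $1$ or $(-1)^{d_{i,1}}$. After raising $d_{i,1}$, the old functions are the differences of consecutive new ones, and each new one has leading coefficient $1$ at that end.

For a finite set $Y$ of pairs $(e,j)$ with $j\le d^+_e$, let $\Pi(Y)$ be the Pfaffian of $\Omega$ on the standard basis of $L(d^+)$ followed by the $\lambda_{e,j}$, $(e,j)\in Y$. Pass to the basis just described, and replace every vector after the basis of $L(d)$ by its projection $\hat\psi$. This splits off the factor $\tau(d)$. By \eqref{triv}, for $(e,j)\in Y\cap Y_d$ the row of $\lambda_{e,j}$ has a single nonzero entry, a $1$ in the column of $u_{e,j}$. Expanding along these rows gives
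\begin{equation}\label{Pi}
\Pi(Y)=\pm\tau(d)\Pf G_d[Y\triangle Y_d].
\end{equation}
The same expansion for $d'$, without any projection, gives $\Pi(Y_{d'})=\pm\tau(d')$. Since $Y_{d'}\triangle Y_d=I$, the first formula follows. For the second, apply \eqref{Pi} at both $d$ and $d'$ to $Y=Y_{d'}\triangle\{\iota,\iota'\}$.
\end{proof}

By itself, Lemma~\ref{cond} does not give a finite system, because each step consumes entries of $G$ that lie further from $d$. The second lemma regenerates them.

Split the indices at each end into two half-lines. For $a\ge0$, position $a$ on the half-line $(e,+)$ is $(e,d_e+1+a)$, and position $a$ on $(e,-)$ is $(e,d_e-a)$. Write $G_{\alpha\beta}(a,b)$ for the entry of $G_d$ at positions $a,b$ on the half-lines $\alpha,\beta$. Its \emph{level} is $a+b$.

\begin{lemma}\label{close}
There are an integer $r\ge1$ and constants $\theta_e\in K$, depending only on $\chi_1,\dots,\chi_p$, with the following property. Put
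\[
\Theta_{(e,+)}=d_e+\theta_e+1,\qquad\Theta_{(e,-)}=r-d_e-\theta_e.
\]
If $N=a+b\ge2r$, then
\[
(N-r+\Theta_\alpha+\Theta_\beta)\,G_{\alpha\beta}(a,b)
\]
is a polynomial in $d$ and in the entries of level less than $N$. This polynomial can be computed from $\alpha,\beta,a,b$ and the $\chi_i$.
\end{lemma}

\begin{proof}
The function $J=(1-\rho)^3/\rho^2$ is invariant under the six M\"obius maps, and $J=\zeta_e^{-2}(1+O(\zeta_e))$ at every end. Choose a monic polynomial $\phi$ of degree at least $2$ such that $v=2\phi(J)/J'$ and all the $v\chi_i$ lie in $\cO$. Put $r=2(\deg\phi-1)$, and define two operators on $V$ by
\[
(Uf)_i=J^{r/2}f_i,\qquad (Df)_i=vf_i'+\bigl(\tfrac12v'+v\chi_i\bigr)f_i.
\]
The invariance of $J$ gives $\omega(Uf,g)=\omega(f,Ug)$. It also gives $v(\gamma(s))=\gamma'(s)v(s)$, from which
\[
(Dg)_j|\gamma=v\,(g_j|\gamma)'+\bigl(\tfrac12v'+v\chi_j^\gamma\bigr)(g_j|\gamma).
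\]
Hence the values of \eqref{pairing} at $(Df,g)$ and at $(f,Dg)$ add up to the residue of the derivative $\bigl(vf_i\,(g_j|\gamma)\,w\bigr)'$, which is zero. So $\omega(Df,g)=-\omega(f,Dg)$.

Let $(T,\varepsilon)$ be $(U,1)$ or $(D,-1)$. Expanding at an end, we have
\[
\lambda_{e,j}\circ T=\sum_{i\ge j-r}T_e(j,i)\,\lambda_{e,i}.
\]
For fixed $j-i$, the coefficient $T_e(j,i)$ is an affine function of $i$. The leading coefficients are $U_e(i+r,i)=1$ and $D_e(i+r,i)=i+\theta_e$, which defines $\theta_e$.

Extend $T$ to $V^*$ by $T\lambda=\varepsilon\,\lambda\circ T$. Then $\Omega(T\psi,\psi')=\varepsilon\,\Omega(\psi,T\psi')$. Applied to $\hat\psi$ and $\hat\psi'$, this becomes
\begin{equation}\label{adj}
\Omega_d(T\hat\psi,\psi')=\varepsilon\,\Omega_d(\psi,T\hat\psi').
\end{equation}
Take $\psi=\psi_{e,i}$. For $i'\le d_{e'}$, the value of $\lambda_{e',i'}$ on the $V$-component of $\hat\psi$ is $\Omega_d(\psi_{e',i'},\psi)$. Therefore, modulo $L(d)$,
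\begin{multline}\label{expand}
T\hat\psi=\sum_{e'}\ \sum_{i'\le d_{e'}<j'\le i'+r}T_{e'}(j',i')\,\Omega_d(\psi_{e',i'},\psi)\,\psi_{e',j'}\\
+\begin{cases}\sum_{d_e<j\le i+r}T_e(j,i)\,\psi_{e,j},&i>d_e,\\[1ex]
\varepsilon\sum_{j\ge i-r}T_e(i,j)\,\lambda_{e,j},&i\le d_e.\end{cases}
\end{multline}

Let $\psi$ and $\psi'$ have positions $a$ on $\alpha$ and $b$ on $\beta$, and substitute \eqref{expand} into both sides of \eqref{adj}. In the double sum, $i'$ and $j'$ have positions less than $r$, so this sum yields products of entries of level less than $a+b+r$. By \eqref{triv}, the terms $\lambda_{e,j}$ with $j>d_e$ contribute at most one coefficient $\varepsilon T_e(i,j)$. Of the remaining terms, exactly one on each side has level $a+b+r$. Writing $\equiv$ for equality up to a polynomial in $d$ and in entries of lower level, we obtain
\begin{equation}\label{lead}
t_\alpha(a)\,G_{\alpha\beta}(a+r,b)\equiv\varepsilon\,t_\beta(b)\,G_{\alpha\beta}(a,b+r).
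\end{equation}
Here $t_\alpha(a)$ is $T_e(i+r,i)$ if $i>d_e$, and $\varepsilon T_e(i,i-r)$ otherwise. Thus $t_\alpha(a)=1$ for $U$, and $t_\alpha(a)=a+\Theta_\alpha$ for $D$.

The two relations \eqref{lead} show that each of the two entries, multiplied by $a+b+\Theta_\alpha+\Theta_\beta$, is $\equiv0$. Every entry of level at least $2r$ occurs in this way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alg}]
We may assume that $P$ is an orthant, and we use induction on its dimension $l$. The case $l=0$ is trivial. Subdivide $P$ into orthants on which $d(n)$ is constant modulo $2$ and each form $\pm d_e(n)\pm d_{e'}(n)$ has constant sign. Consider one of dimension $l$, and identify it with $\N^l$. The linear coefficients of each form are then all nonnegative or all nonpositive. So each form is either constant, or tends to infinity in absolute value as $\min_in_i\to\infty$.

The factor in Lemma~\ref{close} vanishes only if $N\pm d_e\pm d_{e'}$ lies in a fixed finite set. Choose $N_0\ge2r$ so large that this does not happen for $N>N_0$ when the form is constant. Let $c$ bound the change of each $d_e$ in one step, and put $N_1=2(N_0+c)$. Then choose $m$ so large that it does not happen for $N\le N_1$ and $\min_in_i\ge m$ when the form is not constant.

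On the orthant $(m,\dots,m)+\N^l$, let $X(n)$ consist of $n$, $\tau(d(n))$, and the entries of $G_{d(n)}$ of level at most $N_0$. Repeated use of Lemma~\ref{close} expresses all entries of level at most $N_1$ as rational functions of $X(n)$, whose denominators depend only on $n$ and do not vanish. Lemma~\ref{cond} expresses the values of $\tau$ and $X$ at the next point through these entries, with constant signs. Its denominator is nonzero when the next value of $\tau$ is nonzero. So $\tau(d(n))$ is weakly recursive on this orthant.

The rest of $\N^l$ is a finite union of orthants of dimension $l-1$, and the induction hypothesis applies to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comb}]
\emph{Step 1: removing the symmetry.} Call a mirror of $\Gamma$ \emph{free} if it is a lattice line, and \emph{rigid} otherwise. In an invariant tiling, a unit triangle bisected by a rigid mirror must be matched with its neighbor on that mirror. There is no invariant tiling if such a neighbor is missing, or if the region contains a unit triangle fixed by a rotation of order $3$. These are semilinear conditions on $n$. Assume that neither holds, and remove the forced lozenges.

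We use three domains: the plane, the half-plane $y\ge h$ with $h\in\{0,1\}$, and the cone $0\le x\le y$. The right or left \emph{half} of a domain consists of its unit triangles on one side of the vertical line $2x=y$. After rotations and translations, a fundamental domain of $\Gamma$ is made up as follows.
\begin{center}\small
\begin{tabular}{lll}
$\Gamma$&domains&sides\\\hline
trivial&plane&none\\
one rigid mirror&right half of the plane&none\\
one free mirror&half-plane&free\\
two mirrors&right half of the half-plane&free\\
three free mirrors&cone&both free\\
six mirrors&right half of the cone&free\\
rotation of order $2$&half-plane&glued to itself\\
rotation of order $6$&cone&left glued to right\\
rotation of order $3$&two cones&each left glued to the other right\\
three rigid mirrors&a left and a right half-cone&left glued to right
\end{tabular}
\end{center}
In the last two rows, $\Gamma$ may fix the center of a unit triangle. For the rotation, we then extend the three sides of this triangle cyclically, and bisect one of the resulting $120^\circ$ wedges. For the mirrors, we cut the wedge between two of them along the extension of a side of the triangle.

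We call the parts of $R(n)$ in these domains \emph{pieces}. Invariant tilings correspond to tilings of the pieces in which lozenges may protrude through the sides. They do so arbitrarily on free sides, and at matching positions on glued sides. A unit edge through which a lozenge is allowed to protrude is a \emph{port}.

Write $[a,y]$ for the edge from $(a,y)$ to $(a+1,y)$. The rotation of order $2$ glues $[a,h]$ to $[h-1-a,h]$. On the sides of a cone, number the edges $0,1,\dots$ from the apex. A gluing matches left edge $i$ with right edge $i+\kappa$. Here $\kappa=0$, except that $\kappa=\pm1$ for one gluing if $\Gamma$ is centered in a unit triangle.

\medskip
\emph{Step 2: cutting into cells.} Cut each piece horizontally at every height where it has a horizontal boundary line, or where two of its defining lines meet. The piece falls into boundedly many \emph{cells}. Each is a trapezoid (possibly a triangle or a parallelogram), or a half of a symmetric one.

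The lozenges with horizontal sides form disjoint paths, with steps from $[a,y]$ to $[a,y+1]$ or $[a+1,y+1]$. The \emph{exits} of a cell are its top edges. Its \emph{entries} are its bottom edges, together with one entry for each of its ports on a side of a cone. For the $i$th left or right port, this entry is located at $[0,i+1]$ or $[i,i+1]$, the top of the adjacent unit triangle. Entries and exits are called \emph{terminals}.

In a tiling, a top or bottom edge is \emph{used} unless it lies inside a lozenge. A port on a side of a cone is used if a lozenge protrudes through it. Given the set $Z$ of used terminals, the ways to complete the tiling in a cell correspond to the families of disjoint paths with these endpoints. Paths of length zero are allowed.

Along a path, $a$ never decreases and $a-y$ never increases. So a path between two edges of a trapezoid stays inside it, and the number of paths from the entry $[a,y]$ to the exit $[b,y']$ is $\binom{y'-y}{b-a}$. In a half-cell, the reflection principle tells us to subtract the same number with $a$ replaced by $y-1-a$.

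Terminals on the boundary of $R(n)$ must be used. The others, apart from free ports, come in pairs that must be both used or both unused: the two copies of an edge on a cut, or two glued ports. We call these pairs \emph{links}. If there are free ports, we add an \emph{outer cell} beyond the free sides, with one terminal linked to each free port.

Two adjustments are made for parity. If there is an outer cell and the total number of terminals is odd, we give that cell one more terminal, just past its last one, which must be used. Also, a rotation of order $2$ may glue one port to itself. Since $|Z|$ is even, its status is the same in all tilings, so we either delete it or require it to be used.

Order the terminals cell by cell, counterclockwise within each cell and with the entries first. In the outer cell, follow the free boundary from one end to the other. Let $S$ be the block diagonal skew-symmetric matrix that has the path numbers in each ordinary cell, and the matrix $(\sgn(j-i))$ in the outer cell. All principal Pfaffians of even order of the latter equal $1$. So
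\begin{equation}\label{count}
M_\Gamma(R(n))=\sum_{Y\text{ a union of links}}\Pf S[Y^c].
\end{equation}

Divide the terminals into boundedly many \emph{segments}, each consisting of consecutive terminals on one side of one cell. We do this so that each segment is either unlinked or linked as a whole to another segment. The links between two segments form a \emph{band}. They reverse the order, because all cells are oriented counterclockwise.

All the choices so far depend only on the signs and parities of finitely many affine functions of $n$. We may therefore pass to an orthant on which the arrangement of cells, segments and bands is fixed, the endpoints of the segments are affine in $n$, and their lengths are constant modulo $4$.

\medskip
\emph{Step 3: signs.} We use the description of Kasteleyn signs by quadratic forms; compare \cite{cr}. Let $A$ be the skew-symmetric matrix that has $\epsilon_b=\pm1$ above the diagonal at each link of the band $b$, and zeros away from links. Then $\Pf A[Y]=0$ unless $Y$ is a union of links. If $Y$ contains $\nu_b$ links of each band $b$, then
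\[
\Pf A[Y]=(-1)^{C(\nu)}\prod_b\epsilon_b^{\nu_b},\qquad C(\nu)=\sum\nu_b\nu_{b'},
\]
where the sum is over the unordered pairs of bands whose segments interleave.

The cells and bands are the vertices and edges of a plane multigraph, because the quotient of the plane by $\Gamma$ is topologically a plane or a half-plane. In a nonzero term of \eqref{count}, every cell has an even number of used terminals. So $\nu$ modulo $2$ lies in a fixed coset of the cycle space of this graph.

We claim that $C$ is additive modulo $2$ on the cycle space. Draw two of its elements $\nu,\nu'$ in red and blue, as disjoint strands along the bands. Two pairs of points on a line interleave exactly when the number of ways to choose a point of the first pair before a point of the second is odd. Hence $C(\nu+\nu')-C(\nu)-C(\nu')$ has the parity of the number of pairs formed by a red strand end and a later blue strand end.

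Every cell contains an even number of ends of each color, so the pairs in different cells contribute an even number. Inside each cell, join the ends of each color in pairs by arcs. The pairs within the cell then have the parity of the number of red--blue crossings in it. The total is even, since two systems of closed curves in the plane cross an even number of times. This proves the claim.

Consequently $C$ is an affine function modulo $2$ on the coset, and we can choose the $\epsilon_b$ to cancel its linear part. The choice is the same on the whole orthant. By \eqref{sum} and \eqref{count},
\[
M_\Gamma(R(n))=\pm\Pf(S+\tilde A)
\]
with a constant sign. Since a band reverses the order, $i+j$ is constant on it, and so is $\tilde A_{ij}$.

\medskip
\emph{Step 4: the residue form.} We take one component of $V$ for each segment. Label an entry $[a,y]$ and an exit $[b,y]$ by
\[
f_{a,y}=(1-s)^as^{y-1-a},\qquad g_{b,y}=(1-s)^{-b-1}s^{b-y}.
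\]
The $i$th left and right ports of a cone thus get the labels $s^i$ and $(1-s)^i$. In the outer cell, the terminals opposite these ports get $s^{-i-1}$ and $(1-s)^{-i-1}$, and the terminal opposite $[a,h]$ gets $g_{a,h}$.

Up to a common factor $s^a(1-s)^b$ and a reversal, the labels of a segment are $s^i$, or $(1-s)^i$, or $s^i(1-s)^{m-i}$, for $0\le i\le m$. So all the labels together form a basis of a space $L(d(n))$, with $d(n)$ affine. Its determinant relative to the standard basis is $\pm1$, and depends only on the lengths of the segments modulo $4$.

It remains to write each block of $S+\tilde A$ through pairings \eqref{pairing}. We assign a function $\chi$ to the entries of each piece, and $-\chi$ to its exits and to the outer cell. Let $\sigma(s)=1-s$, and put $\langle f,g\rangle=-\Res_{s=1}fg\,ds$. Then
\[
\langle f_{a,y},g_{b,y'}\rangle=\binom{y'-y}{b-a}\quad(y'\ge y),\qquad f_{a,y}|\sigma=f_{y-1-a,y}.
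\]
This accounts for the ordinary cells and for the links on cuts, provided that $\chi^\sigma=\chi$ on halved pieces. The links to the outer cell are given by $\langle f,g\rangle$ or by $\Res_{s=0}fg\,ds$. If there are no ports, we take $\chi=0$. Otherwise there are four cases.

\emph{A glued half-plane.} The pairing $\langle f_{a,h},\rho^{-h}f_{b,h}\rangle$ is $1$ if $a+b=h-1$, and $0$ otherwise. Take $\chi=-h\rho'/(2\rho)$.

\emph{Glued cones.} Let $\gamma(s)=(s-1)/s$. Then $(1-s)^j|\gamma=s^{-j-1}$, so a gluing is given by \eqref{pairing} with $s_0=0$ and $w=s^\kappa$. If all shifts $\kappa$ vanish, take $\chi=0$. Otherwise let the shifted gluing join the left side of piece $1$ to the right side of piece $2$. It requires $\chi_1+\chi_2^\gamma=\kappa/s$.
\begin{itemize}
\item For three rigid mirrors, take $\chi_1=-\chi_2=\kappa\rho'/(3\rho)$. These are invariant under $\sigma$, and the requirement holds because $\rho(s)/\rho(\gamma(s))=-s^3$.
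\item For the rotation, the other gluing requires $\chi_2=-\chi_1^\gamma$. Take $\chi_1=\frac\kappa3(\eta-\eta^\gamma)$ with $\eta=1/s$. The first requirement holds because $\eta+\eta^\gamma+\eta^{\gamma^2}=0$.
\end{itemize}

\emph{A free half-plane or its half.} We use the identity
\begin{equation}\label{sgn}
\sgn(a-b)=\Bigl(\Res_{t=0}+\tfrac12\Res_{t=1}\Bigr)\,t^{b-a}\,\frac{1+t}{1-t}\,\frac{dt}t.
\end{equation}
With $t=(1-s)/s$ and $W=\rho^h/(1-2s)$, the differential in \eqref{sgn} is $g_{a,h}\,(g_{b,h}|\sigma)\,W\,ds$. Take $\chi=-W'/(2W)$. Since $W(1-s)=-W(s)$, we have $\chi^\sigma=\chi$, and the condition in \eqref{pairing} holds.

\emph{A free cone or its half.} Take $\chi=-W'/(2W)$ again, now with
\[
W=\frac{(1+s)(2-s)}{s(1-s)(1-2s)}.
\]
Direct substitution gives
\[
W(1-s)=-W(s),\qquad W(s)W(1/s)=-\Bigl(\frac{1+s}{1-s}\Bigr)^2.
\]
So $\chi^\sigma=\chi$. Between outer terminals on the left side, \eqref{sgn} with $t=s$ is a sum of pairings \eqref{pairing} with $\gamma(s)=1/s$ and $w=(1+s)/(1-s)$. The right side follows by applying $\sigma$. Between a left and a right terminal, the entry of $S$ is constant. It is a multiple of \eqref{pairing} with $\gamma=\sigma$, $w=W$ and $s_0=1$, because $W$ has a simple pole there.

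None of these pairings depends on $n$, so the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main1} and~\ref{main2} and Corollary~\ref{cor}]
By Theorems~\ref{comb} and~\ref{alg}, every semilinear subset of $P$ is a finite union of orthants on which $M_\Gamma(R(n))$ is weakly recursive. If it has no zeros, it is recursive, and the initial values are found by linear algebra. This is Theorem~\ref{main1}.

For Theorem~\ref{main2}, first cover $P$ by orthants on which $F$ is recursive, and then subdivide each of them as above. Apply Lemma~\ref{chain} on each resulting orthant, and let $B$ be the largest norm of a point that has to be checked.

In Corollary~\ref{cor}(a), the difference $g$ of the two sides is recursive, and we apply Lemma~\ref{chain} to $f=1+g$ and $F=1$. For (b), run the recurrences. For (c), consider an orthant $n_0+\N v$ on which $X$ has $j$ coordinates. There $m_n,m_{n+v},\dots,m_{n+jv}$ are $j+1$ rational functions of $X(n)$, so they are algebraically dependent. Multiply the relations obtained from the finitely many orthants, using a linear relation for each orthant that is a single point.
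\end{proof}

The weighted version needs a different space and a different pair of operators.

\begin{proof}[Proof of Theorem~\ref{main3}]
Steps 2 and 3 above apply with weighted paths. Define $\pi_y$ for $y\in\Z$ by $\pi_0=1$ and $\pi_{y+1}=(1+q^yt)\pi_y$. Label the entry $[a,y]$ by $t^a/\pi_y$ and the exit $[b,y]$ by $t^{-b-1}\pi_y$. The path weights and the links are then both given by $\Res_{t=0}fg\,dt$.

In place of $\cO$, use the span $V^-$ of all entry labels or the span $V^+$ of all exit labels. Define
\[
\Lambda f=\frac{f(qt)}{1+t}\ \text{ on }V^-,\qquad \Lambda g=\frac{g(t/q)}{q+t}\ \text{ on }V^+.
\]
These operators are adjoint. They are invertible, since $\Lambda(1/\pi_y)=1/\pi_{y+1}$ and $\Lambda\pi_y=\pi_{y-1}/q$.

Each component again has three ends. At $0$ and $\infty$ we use Laurent coefficients in $t$ and $1/t$. At the third end, still called $1$, let $\lambda_j(f)$ be the residue of $\Lambda^{1-j}f$ at $t=-1$ for $V^-$, and at $t=-q$ for $V^+$. For a Laurent polynomial $u$, the value $\lambda_j(u/\pi_y)$ on $V^-$ is $0$ for $j>y$, and $u(-q^{1-y})$ for $j=y$. Hence the basis \eqref{basis} is replaced by $t^{m-d_0}/\pi_{d_1}$, with the same range of $m$. On $V^+$ it is likewise replaced by $t^{m-d_0}\pi_{-d_1}$.

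The leading coefficients of these functions are signed powers of $q$, with exponents at most quadratic in $m$ and $d$. So the proof of Lemma~\ref{cond} applies, with an extra factor $q^{Q(d)}$ in \eqref{Pi} for a polynomial $Q$. A factor of this kind remains in the first formula of that lemma, and it cancels in the second. We add these factors and the powers $q^{\pm d_e}$, which are recursive, to the vector $X$.

The operator $t^a\Lambda^b$ raises the orders at the ends $0,1,\infty$ by $(-a,b,a-b)$. For fixed $j-i$, its coefficients $T_e(j,i)$ at these ends are constant multiples of $q^{\mp bi}$, $q^{\mp ai}$ and $q^{\pm bi}$, with the upper signs on $V^-$. The leading coefficients are nonzero. The adjoint of $t^a\Lambda^b$ is a nonzero multiple of $t^a\Lambda^b$.

On $V^-$, let $T_1$ be the sum of the three operators $t^a\Lambda^b$ whose triples are the cyclic shifts of $(3,-1,-2)$. Define $T_2$ in the same way from $(3,-2,-1)$. On $V^+$, let both act by their adjoints. Then \eqref{adj}--\eqref{lead} hold for $T_1$ and $T_2$, with $r=3$, $\varepsilon=1$, and coefficients that are Laurent polynomials in the $q^{d_e}$.

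At each end, exactly one term of each operator has order $3$. So the coefficients $t_\alpha(a)$ in \eqref{lead} never vanish. The ratio of those for $T_2$ and $T_1$ is $c_\alpha q^{\pm a\pm d_e}$, with a constant $c_\alpha\ne0$. Eliminating one entry from the two relations \eqref{lead} gives
\[
\bigl(c_\alpha q^{\pm a\pm d_e}-c_\beta q^{\pm b\pm d_{e'}}\bigr)\,G_{\alpha\beta}(a,b+3)\equiv0.
\]
Use this for $a=0,1,2$ and $b=N-3-a$. The factor on the left vanishes only if $N\pm d_e\pm d_{e'}$ lies in a fixed finite set. Otherwise these three entries of level $N$ are determined by entries of lower level, and \eqref{lead} for $T_1$ determines the other entries of level $N$.

This is the only property of Lemma~\ref{close} used in the proof of Theorem~\ref{alg}. So that proof applies, and Lemma~\ref{chain} finishes the argument as before.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{andrews79} G.~E. Andrews, Plane partitions (III): the weak Macdonald conjecture, \emph{Invent. Math.} 53 (1979).
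\bibitem{andrews94} G.~E. Andrews, Plane partitions V: the TSSCPP conjecture, \emph{J. Combin. Theory Ser. A} 66 (1994).
\bibitem{ab} D. Arinkin and A. Borodin, $\tau$-function of discrete isomonodromy transformations and probability, \emph{Compos. Math.} 145 (2009).
\bibitem{bdsw} M. Benedikt, T. Duff, A. Sharad and J. Worrell, Polynomial automata: zeroness and applications, \emph{Proc. LICS} (2017).
\bibitem{bertola} M. Bertola, Moment determinants as isomonodromic tau functions, \emph{Nonlinearity} 22 (2009).
\bibitem{cr} D. Cimasoni and N. Reshetikhin, Dimers on surface graphs and spin structures I, \emph{Comm. Math. Phys.} 275 (2007).
\bibitem{ciucu} M. Ciucu, A generalization of Kuo condensation, \emph{J. Combin. Theory Ser. A} 134 (2015).
\bibitem{cekz} M. Ciucu, T. Eisenk\"olbl, C. Krattenthaler and D. Zare, Enumeration of lozenge tilings of hexagons with a central triangular hole, \emph{J. Combin. Theory Ser. A} 95 (2001).
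\bibitem{ck} M. Ciucu and C. Krattenthaler, A dual of MacMahon's theorem on plane partitions, \emph{Proc. Natl. Acad. Sci. USA} 110 (2013).
\bibitem{gs} S. Ginsburg and E.~H. Spanier, Bounded ALGOL-like languages, \emph{Trans. Amer. Math. Soc.} 113 (1964); Semigroups, Presburger formulas, and languages, \emph{Pacific J. Math.} 16 (1966).
\bibitem{jm} M. Jimbo and T. Miwa, Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II, \emph{Physica D} 2 (1981).
\bibitem{kauers} M. Kauers, An algorithm for deciding zero equivalence of nested polynomially recurrent sequences, \emph{ACM Trans. Algorithms} 3 (2007).
\bibitem{kkz} C. Koutschan, M. Kauers and D. Zeilberger, Proof of George Andrews's and David Robbins's $q$-TSPP conjecture, \emph{Proc. Natl. Acad. Sci. USA} 108 (2011).
\bibitem{kratt} C. Krattenthaler, Plane partitions in the work of Richard Stanley and his school, arXiv:1503.05934.
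\bibitem{kuo} E.~H. Kuo, Applications of graphical condensation for enumerating matchings and tilings, \emph{Theoret. Comput. Sci.} 319 (2004).
\bibitem{macmahon} P.~A. MacMahon, \emph{Combinatory Analysis}, vol.~2, Cambridge University Press, 1916.
\bibitem{ny} D. Novikov and S. Yakovenko, Trajectories of polynomial vector fields and ascending chains of polynomial ideals, \emph{Ann. Inst. Fourier} 49 (1999).
\bibitem{okounkov} A. Okounkov, Noncommutative geometry of random surfaces, arXiv:0907.2322.
\bibitem{or} A. Okounkov and E. Rains, Noncommutative geometry and Painlev\'e equations, \emph{Algebra Number Theory} 9 (2015).
\bibitem{proctor} R.~A. Proctor, Odd symplectic groups, \emph{Invent. Math.} 92 (1988).
\bibitem{rohatgi} R. Rohatgi, Enumeration of lozenge tilings of halved hexagons with a boundary defect, arXiv:1510.04486.
\bibitem{rosengren} H. Rosengren, Selberg integrals, Askey--Wilson polynomials and lozenge tilings of a hexagon with a triangular hole, \emph{J. Combin. Theory Ser. A} 138 (2016).
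\bibitem{stembridge90} J.~R. Stembridge, Nonintersecting paths, Pfaffians, and plane partitions, \emph{Adv. Math.} 83 (1990).
\bibitem{stembridge95} J.~R. Stembridge, The enumeration of totally symmetric plane partitions, \emph{Adv. Math.} 111 (1995).
\bibitem{wz} H.~S. Wilf and D. Zeilberger, An algorithmic proof theory for hypergeometric (ordinary and ``$q$'') multisum/integral identities, \emph{Invent. Math.} 108 (1992).
\bibitem{zeilberger} D. Zeilberger, The holonomic ansatz II, \emph{Ann. Comb.} 11 (2007).
\end{thebibliography}

\end{document}
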